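\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\headder}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Stability for Learning\\ in Strategic Queuing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaitonde and Tardos proved that queues competing for servers through no-regret learning remain stable, provided that the servers favor older packets and could handle twice the traffic under central control. We give a short, elementary proof of this theorem with its original constants. We weight each packet exponentially in its age and show that the resulting potential contracts in expectation over each window of time. The argument needs neither a concentration inequality nor a general drift theorem.

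The same argument proves more. Ages and queue lengths have exponential tails, uniformly in time, and the regret guarantee only has to hold in expectation, which answers a question of Gaitonde and Tardos.
\end{abstract}

\section{Introduction}

In this paper, we revisit the question of how much spare capacity a queuing system needs when each queue selfishly learns where to send its packets, and we give a simpler proof of the basic result on this question.

The price of anarchy \cite{KP} compares selfish behavior in a game with the best coordinated behavior, and many bounds on it extend from equilibria to repeated play by no-regret learners \cite{BHLR,Roughgarden}. These extensions do not let the outcome of one round alter the game played in the next. In a queuing system it does, because a packet that is not served stays and competes again. Gaitonde and Tardos \cite{GT20,GT23} studied this effect in a multi-agent version of the model of \cite{KSJS}. Their main theorem says that if servers give priority to older packets and the system would be feasible with doubled arrival rates, then high-probability no-regret learning keeps every moment of the queue lengths bounded over time. They also showed that the factor two is tight.

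The proof in \cite{GT20} follows the square root of a quadratic potential in the ages of the queues. It counts cleared packets above each age threshold, working on a good event obtained from Chernoff bounds and a maximal inequality for sums of geometric variables. It then establishes negative drift when the potential is large, accounts for the bad event, and bounds all moments of the increments by a case analysis. Stability finally follows from a theorem of Pemantle and Rosenthal \cite{PR}.

\headder{Our Results.}
We prove the main theorem of \cite{GT20}, stated below as Theorem~\ref{thm:main}, with a direct calculation in place of these steps. The calculation yields the stronger Theorem~\ref{thm:exp}. Its hypothesis bounds only the \emph{expected} regret against each fixed server; whether a bound in expectation suffices was left open in \cite[Section~4]{GT20}. Its conclusion is an explicit bound on an exponential moment of each age. In particular, the almost sure growth bound on the queues improves from subpolynomial to logarithmic.

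\headder{Our Techniques.}
We give a packet of age $a$ the weight $b^a$, with $b$ slightly larger than $1$. Since older packets are heavier, a queue can lose a working server only to a packet at least as heavy as its own. Together with the regret bound, this shows that the queues clear about half as much weight as the best matching of queues to servers would, or more. The generating function of the geometric distribution converts cleared weight into a decrease of the potential, and this decrease outweighs the effect of aging. The outcome is a recursion of the form $\E[\Phi_{s+w}]\le(1-c)\E[\Phi_s]+C$, which is solved by induction.

Two of the ideas come from \cite{GT20}. One is to reveal each packet only when its predecessor is cleared. The other is that a server either clears old packets or offers a profitable deviation to an old queue; our weighted form of this observation is a smoothness inequality in the sense of Roughgarden \cite{Roughgarden}. Exponential potentials are a classical tool, see Hajek \cite{Hajek}, and the ages of oldest packets have long served as weights in centralized scheduling \cite{MMAW}. Our contribution is to combine these ideas so that service and regret enter linearly, and can simply be replaced by their expectations.

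\headder{Further Related Work.}
The closest later work is that of Fu, Hu, and Lin \cite{FHL}, who extend the theorem to incomplete bipartite graphs and to networks, and refine the feasibility condition. Their proof for bipartite graphs keeps the quadratic potential, the increment bounds, and the appeal to \cite{PR}. We do not pursue their extensions. Abel et al.\ \cite{Abel} and Palma Foster and Tardos \cite{PT} prove stability under high-probability regret bounds in a different model, where servers have buffers and need not use timestamps. Sentenac, Boursier, and Perchet \cite{SBP} remove the factor two by means of a particular cooperative algorithm.

\section{Preliminaries}

\headder{Notation.}
We write $[n]=\{1,\dots,n\}$. A $\mathrm{Geom}(\lambda)$ variable takes the value $g\ge1$ with probability $\lambda(1-\lambda)^{g-1}$.

\headder{Standard Queuing Model.}
There are $n$ queues with arrival rates $\lambda_1\ge\dots\ge\lambda_n>0$ and $m$ servers with service rates $\mu_1\ge\dots\ge\mu_m\ge0$, all at most $1$. Adding unused servers of rate $0$ if necessary, we assume $m\ge n$. The queues start empty, and step $t=0,1,\dots$ proceeds as follows.
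\begin{enumerate}
\item Independently with probability $\lambda_i$, queue $i$ gets a packet with timestamp $t$.
\item Every nonempty queue picks a server and sends it the oldest packet in the queue.
\item Independently with probability $\mu_j$, server $j$ is \emph{available}. An available server that received packets clears the oldest of them, with ties broken arbitrarily.
\item The remaining packets return to their queues, and each queue learns whether its own packet was cleared.
\end{enumerate}
Let $Q^i_t$ be the number of packets in queue $i$ just before step $t$.

\begin{defn}
The system is \textbf{strongly stable} if $\sup_t\E[(\sum_iQ^i_t)^r]<\infty$ for every $r\ge0$.
\end{defn}

\section{No-Regret in Queuing Systems}

The assumption on the rates is that of \cite{GT20}.

\begin{assumption}[Feasibility]\label{ass:feas}
For some $\eta\in(0,1)$ and all $k\in[n]$,
\[
\sum_{i=1}^k\lambda_i\le\frac{1-\eta}{2}\sum_{j=1}^k\mu_j .
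\]
\end{assumption}

Fix an integer $w\ge1$. A \emph{window} is a set of steps $\{s,\dots,s+w-1\}$ with $s$ a multiple of $w$.

\begin{defn}
Let $S^{i,j}_t$ indicate that queue $i$ would have cleared a packet at step $t$ by sending to server $j$, with everything else on the sample path unchanged. It is $0$ if the queue is empty. For a given window, let $N_i$ be the number of packets that queue $i$ actually clears. Its \textbf{regret against server $j$} and its \textbf{regret} on the window are
\[
R_{ij}=\sum_{t=s}^{s+w-1}S^{i,j}_t-N_i
\qquad\text{and}\qquad
\Reg_i=\max_{j\in[m]}R_{ij}.
\]
\end{defn}

\headder{Dual Model via Deferred Decisions.}
The \emph{head} of queue $i$ at time $t$ is the first of its packets that has not been cleared before step $t$. If the queue is empty, this is the next packet to arrive. Let $H^i_t\ge0$ be the timestamp of the head. It is nondecreasing in $t$, and the queue sends a packet at step $t$ exactly when $H^i_t\le t$. The \emph{age} of the queue is $T^i_t=\max\{0,t-H^i_t\}$.

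As in \cite{GT20}, decisions may depend on past feedback and ages, but they do not look at the packets behind the heads; in particular, they do not use queue sizes. We may therefore reveal the timestamp of a packet only when it becomes a head. The gaps between arrivals are independent geometric variables, so the process has the following property.
\begin{quote}
Whenever queue $i$ clears a packet, its head timestamp increases by a $\mathrm{Geom}(\lambda_i)$ variable that is independent of everything revealed so far, including the outcome of the current step.
\end{quote}
This description is the \emph{dual model}. Let $\mathcal G_s$ be its history before step $s$, including the timestamps $H^i_s$, and write $\E_s=\E[\,\cdot\mid\mathcal G_s]$. The dual system is \textbf{strongly stable} if $\sup_t\E[(\sum_iT^i_t)^r]<\infty$ for every $r\ge0$. An exponential moment bound gives both notions of stability; the routine verification is in the Appendix.

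\begin{lem}\label{lem:tails}
If $\sup_{i,t}\E[b^{T^i_t}]<\infty$ for some $b>1$, then the standard and dual systems are strongly stable, and almost surely $\sum_iQ^i_t\le\sum_iT^i_t=O(\log t)$.
\end{lem}

\subsection*{Stability of No-Regret Queuing Systems}

We can now state the theorem of Gaitonde and Tardos.

\begin{thm}[{\cite[Theorem 3.1]{GT20}}]\label{thm:main}
Let Assumption~\ref{ass:feas} hold, let $\gamma=\frac{\eta}{128n}$, and let $\varphi\ge0$ satisfy
\[
n\varphi+n\le\frac{\eta w\mu_1}{32}.
\]
Suppose that $\Pr(\Reg_i>\varphi\mid\mathcal G_s)\le\gamma$ for every queue $i$ and every window, where $s$ is the start of the window. Then the dual and standard systems are strongly stable.
\end{thm}

In the notation of \cite{GT20}, $\varphi=\varphi_\gamma(w)$, and $\eta w\mu_1/32$ is written $w\delta\mu_1/4$ with $\delta=\eta/8$. The statement there also requires $w$ to be large enough for two concentration estimates, which we do not need. We deduce Theorem~\ref{thm:main} from the following result.

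\begin{thm}\label{thm:exp}
Let Assumption~\ref{ass:feas} hold. Suppose that on every window, for all queues $i$ and servers $j$,
\begin{equation}\label{eq:regret}
\E_s[R_{ij}]\le\beta:=\frac{\eta w\mu_1}{2n}.
\end{equation}
Put $\rho=\frac{\eta\lambda_n}{8w}$ and $b=1+\rho$. Then for all $i$ and $t$,
\[
\E\big[b^{T^i_t}\big]\le1+\frac{20n}{\eta\lambda_i}.
\]
\end{thm}

\begin{proof}
We use the potential
\[
\Phi_t=\sum_{i=1}^n\lambda_i\,b^{\,t-H^i_t}.
\]
Note that $0\le\Phi_t\le nb^t$, so integrability is never an issue, and that $b^w\le e^{\rho w}\le2$.

\headder{Weighting the Packets.}
Fix a window starting at $s$. Throughout the window, a packet with timestamp $u$ has the fixed \emph{weight} $b^{s-u}$. The head of queue $i$ has weight $X_i=b^{s-H^i_s}$ at the start of the window and weight $Y_i=b^{s-H^i_{s+w}}$ at the end, and its weight never increases in between. With $\Delta_i=\E_s[X_i-Y_i]\ge0$, we have
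\begin{equation}\label{eq:potential}
\Phi_s=\sum_i\lambda_iX_i,
\qquad
\E_s[\Phi_{s+w}]=b^w\Big(\Phi_s-\sum_i\lambda_i\Delta_i\Big).
\end{equation}
Let $W_i$ be the total weight cleared from queue $i$ during the window, let $U_j$ be the total weight cleared by server $j$, and put $W=\sum_iW_i=\sum_jU_j$. We first express $\E_s[W]$ through the $\Delta_i$, and then bound it from below using priority and regret.

\headder{Effect of Clearing a Packet.}
When queue $i$ clears a packet of weight $x$, its new head has weight $xb^{-G}$ for a fresh $G\sim\mathrm{Geom}(\lambda_i)$. Since
\[
\E[b^{-G}]=\sum_{g\ge1}\lambda_i(1-\lambda_i)^{g-1}b^{-g}=\frac{\lambda_i}{\lambda_i+\rho},
\]
the weight of the head drops by $x\rho/(\lambda_i+\rho)$ in conditional expectation. Summing over the $w$ steps gives $\Delta_i=\frac{\rho}{\lambda_i+\rho}\E_s[W_i]$, and hence
\begin{equation}\label{eq:clear}
\E_s[W]=\frac1\rho\sum_i(\lambda_i+\rho)\Delta_i .
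\end{equation}

\headder{Using Priority.}
Fix a queue $i$ and a server $j$. Let $K_j$ count the steps of the window at which $j$ is available, and let $L=K_j-\sum_tS^{i,j}_t$ count those among them with $S^{i,j}_t=0$. At each of these $L$ steps, one of two things happens.
\begin{itemize}
\item Queue $i$ is empty. Then its head has timestamp greater than $s$, so $Y_i\le1$.
\item Server $j$ receives a packet at least as old as the current head of queue $i$. Being available, it then clears a packet of weight at least $Y_i$.
\end{itemize}
Thus $Y_iL\le w+U_j$. Also $Y_iN_i\le W_i$, because each packet cleared from queue $i$ weighs at least $Y_i$. Add these two bounds and note that $K_j-R_{ij}=L+N_i\le2w$. On every sample path, we obtain
\begin{equation}\label{eq:priority}
X_i(K_j-R_{ij})\le w+U_j+W_i+2w(X_i-Y_i).
\end{equation}

\headder{Using No-Regret.}
Let $\pi(i)\in[n]$ be the rank of $X_i$ in decreasing order, with ties broken by index. Both $X_i$ and $\pi$ are determined by $\mathcal G_s$, and $\E_s[K_j]=w\mu_j$. Apply \eqref{eq:priority} with $j=\pi(i)$, take expectations using \eqref{eq:regret}, and sum over $i$. The servers $\pi(i)$ are distinct, so
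\begin{equation}\label{eq:upper}
\sum_iX_i(w\mu_{\pi(i)}-\beta)
\le nw+2\E_s[W]+2w\sum_i\Delta_i
\le nw+\frac2\rho\Big(1+\frac\eta4\Big)\sum_i\lambda_i\Delta_i ,
\end{equation}
where the second inequality uses \eqref{eq:clear} and $\rho+\rho w\le2\rho w\le\eta\lambda_i/4$.

\headder{Using Feasibility.}
For $k\in[n]$, let $J_k=\{i:\pi(i)\le k\}$. Since $k\beta\le\eta w\mu_1/2$, Assumption~\ref{ass:feas} gives
\[
\sum_{i\in J_k}(w\mu_{\pi(i)}-\beta)
\ge\Big(1-\frac\eta2\Big)w\sum_{j=1}^k\mu_j
\ge\frac{2-\eta}{1-\eta}\,w\sum_{i=1}^k\lambda_i
\ge(2+\eta)w\sum_{i\in J_k}\lambda_i .
\]
The vector $(X_i)_i$ is a nonnegative combination of the indicator vectors of $J_1,\dots,J_n$. Taking the same combination of these inequalities yields
\begin{equation}\label{eq:lower}
\sum_iX_i(w\mu_{\pi(i)}-\beta)\ge(2+\eta)w\,\Phi_s .
\end{equation}

\headder{Effect of Aging.}
As $(1+\eta/4)(1+\eta/5)\le1+\eta/2$, comparing \eqref{eq:upper} with \eqref{eq:lower} shows that
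\[
\sum_i\lambda_i\Delta_i\ge\Big(1+\frac\eta5\Big)\rho w\,\Phi_s-\frac{\rho wn}{2}.
\]
Substitute this into \eqref{eq:potential}. Using $b^w\le e^{\rho w}\le2$ and $1-z\le e^{-z}\le1-z/2$ for $z\in[0,1]$, we get
\[
\E_s[\Phi_{s+w}]\le e^{-\eta\rho w/5}\,\Phi_s+\rho wn
\le\Big(1-\frac{\eta\rho w}{10}\Big)\Phi_s+\rho wn .
\]
Since $\Phi_0\le n$, induction gives $\E[\Phi_s]\le10n/\eta$ at the start of every window. For $t$ in that window, $\Phi_t\le b^w\Phi_s\le2\Phi_s$. The theorem follows because $b^{T^i_t}\le1+\Phi_t/\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exp} and Lemma~\ref{lem:tails}, it suffices to check \eqref{eq:regret}. Let $F$ be the event $\Reg_i>\varphi$. We always have $R_{ij}\le K_j$, so $R_{ij}\le\varphi+K_j\mathbf 1_F$. Given $\mathcal G_s$, the variable $K_j$ is binomial, with mean and variance at most $w\mu_1$. By Cauchy--Schwarz and the bound $\sqrt z\le z+1$,
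\[
\E_s[K_j\mathbf 1_F]\le\gamma w\mu_j+\E_s[(K_j-w\mu_j)\mathbf 1_F]
\le\gamma w\mu_1+\sqrt{\gamma w\mu_1}\le2\gamma w\mu_1+1 .
\]
Therefore $\E_s[R_{ij}]\le\varphi+1+2\gamma w\mu_1\le\big(\frac1{32}+\frac1{64}\big)\frac{\eta w\mu_1}{n}\le\beta$.
\end{proof}

\begin{remark}
No good event is needed because, in \eqref{eq:priority}, the random variables $K_j$ and $R_{ij}$ are multiplied by a weight that is known at the start of the window. Their correlation with the progress of the queues costs only the term $2w(X_i-Y_i)$. By \eqref{eq:clear}, its expectation is at most a fraction $2\rho w/\lambda_i$ of the expected weight cleared from queue $i$, and we are free to take $\rho$ small. No bound on increments is needed either, since the drift is proportional to $\Phi$ itself and the recursion can be iterated directly.
\end{remark}

\section{Discussion and Open Problems}

Because $\E_s[R_{ij}]\le\E_s[\Reg_i]$, Theorem~\ref{thm:exp} covers any learners whose expected regret on a window, given the past, is $o(w)$, once $w$ is large enough. For example, EXP3 restarted on each window has expected regret at most $\sqrt{2wm\ln m}$ against each fixed server, even when the rewards are chosen adaptively \cite[Theorem~3.1]{BC}. It therefore satisfies \eqref{eq:regret} whenever $w\ge8n^2m\ln m/(\eta\mu_1)^2$.

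Two questions remain. Our tail bound decays at a rate of order $\eta\lambda_n/w$, and we do not know the best possible dependence on these parameters. Also, like \cite{GT20}, we assume that decisions ignore the packets behind the heads. This is what gives the identity \eqref{eq:clear}, and it would be interesting to find an equally short argument for learners that may use their queue sizes.

\begin{thebibliography}{99}

\bibitem{KP}
E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In \emph{STACS}, 1999.

\bibitem{BHLR}
A.~Blum, M.~Hajiaghayi, K.~Ligett, and A.~Roth. Regret minimization and the price of total anarchy. In \emph{STOC}, 2008.

\bibitem{Roughgarden}
T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), 2015.

\bibitem{GT20}
J.~Gaitonde and \'E.~Tardos. Stability and learning in strategic queuing systems. In \emph{EC}, 2020. Numbering refers to arXiv:2003.07009.

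\bibitem{GT23}
J.~Gaitonde and \'E.~Tardos. The price of anarchy of strategic queuing systems. \emph{Journal of the ACM}, 70(3), 2023.

\bibitem{KSJS}
S.~Krishnasamy, R.~Sen, R.~Johari, and S.~Shakkottai. Regret of queueing bandits. In \emph{NeurIPS}, 2016.

\bibitem{PR}
R.~Pemantle and J.~S. Rosenthal. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic Processes and their Applications}, 82(1):143--155, 1999.

\bibitem{Hajek}
B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Advances in Applied Probability}, 14(3):502--525, 1982.

\bibitem{MMAW}
N.~McKeown, A.~Mekkittikul, V.~Anantharam, and J.~Walrand. Achieving 100\% throughput in an input-queued switch. \emph{IEEE Transactions on Communications}, 47(8):1260--1267, 1999.

\bibitem{FHL}
H.~Fu, Q.~Hu, and J.~Lin. Stability of decentralized queueing networks beyond complete bipartite cases. In \emph{WINE}, 2022. arXiv:2210.07632.

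\bibitem{Abel}
A.~Abel, Y.~Kolumbus, J.~Mart\'in Duque, C.~Palma Foster, and \'E.~Tardos. Learning in strategic queuing systems with small buffers. In \emph{EC}, 2026. arXiv:2502.08898.

\bibitem{PT}
C.~Palma Foster and \'E.~Tardos. Learning in strategic queuing with geometric recharge: From bandits to systems. arXiv:2610.19179, 2026.

\bibitem{SBP}
F.~Sentenac, E.~Boursier, and V.~Perchet. Decentralized learning in online queuing systems. In \emph{NeurIPS}, 2021. arXiv:2106.04228.

\bibitem{BC}
S.~Bubeck and N.~Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. \emph{Foundations and Trends in Machine Learning}, 5(1):1--122, 2012.

\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Let $M=\sup_{i,t}\E[b^{T^i_t}]$. The packets in queue $i$ just before step $t$ have distinct timestamps in $\{H^i_t,\dots,t-1\}$, so $Q^i_t\le T^i_t$. For $r\ge0$, put $c_r=\sup_{x\ge0}x^rb^{-x}<\infty$. Then
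\[
\E\Big[\Big(\sum_iQ^i_t\Big)^r\Big]\le\E\Big[\Big(\sum_iT^i_t\Big)^r\Big]\le n^r\sum_i\E[(T^i_t)^r]\le n^{r+1}c_rM ,
\]
which gives both forms of strong stability. By Markov's inequality, $\Pr(T^i_t\ge2\log_bt)\le M/t^2$ for $t\ge1$. These probabilities are summable, so the Borel--Cantelli lemma gives the almost sure bound.
\end{proof}

\end{document}
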